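\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\SPr}{\mathrm{SPr}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\REnd}{\mathbb{R}\mathrm{End}}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator*{\colim}{colim}
\newenvironment{pf}{\textit{Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\heading}[1]{\begin{center}\textit{#1}\end{center}}

\begin{document}

\title{A proof by bisection of To\"en's reconstruction theorem}
\author{Claude}
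\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en showed that the loop space of a pointed CW complex is naturally equivalent, as an $H_\infty$-space, to the derived endomorphisms of the fibre functor on locally constant stacks. We give a short proof. To obtain the monodromy of a stack, we evaluate it on convex polytopes mapped into the space and impose the Mayer--Vietoris property for hyperplane cuts. The necessary verifications are made by repeated bisection. The proof uses no hypercovers, no Seifert--van Kampen theorem and no theory of $\infty$-topoi.
\end{abstract}

\def\abstractname{R\'esum\'e}
\begin{abstract}
Nous red\'emontrons le th\'eor\`eme de reconstruction de To\"en par dichotomie. La monodromie d'un champ localement constant s'obtient en l'\'evaluant sur des polytopes convexes, que l'on d\'ecoupe par des hyperplans. Ni les hyper-recouvrements, ni le th\'eor\`eme de Seifert--van Kampen, ni la th\'eorie des $\infty$-topos n'interviennent.
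\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $(X,x)$ be a pointed CW complex. Take the simplicial presheaves on $X$ which are locally constant up to stalkwise equivalence, and invert the stalkwise equivalences between them. The result is the $\infty$-category $\Loc(X)$ of locally constant stacks, and the stalk at $x$ is a functor $\omega_x$ from $\Loc(X)$ to spaces. The main theorem of \cite{To} (Thm.~3.1 and Cor.~3.2 there) is an equivalence of $H_\infty$-spaces
$$\Omega_xX\simeq\REnd(\omega_x),$$
natural in $(X,x)$, together with its delooping $X\simeq B\REnd(\omega_x)$ for connected $X$. This note gives a simpler proof of these statements (see Thm.~\ref{main} and Cor.~\ref{deloop}). The only property of $X$ that it uses is local contractibility.

\heading{The case of sheaves of sets}

To transport a germ of a locally constant sheaf along a path, one cuts the interval into pieces over which the sheaf is constant. To see that homotopic paths give the same result, one cuts a square. All the gluing takes place on the interval and on the square, and none on $X$. We do the same for stacks, in all dimensions at once. The gain is that a hyperplane cuts a convex polytope into just two convex polytopes, which meet in a third one of smaller dimension.

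\heading{Outline of the proof}

Let $D(X)$ be the category of rational convex polytopes with a continuous map to $X$. Its nerve has the weak homotopy type of $X$, so the presheaves on $D(X)$ which invert all arrows are the local systems on $X$.

A presheaf $F$ on $X$ gives a presheaf on $D(X)$, by taking sections near the image of a polytope. Forcing the Mayer--Vietoris property for hyperplane cuts yields a presheaf $MF$. We must show that $M$ inverts stalkwise equivalences, and that $MF$ is a local system if $F$ is locally constant. In both cases a failure on a polytope implies a failure on one of the pieces of any cut. It therefore persists along a sequence of polytopes shrinking to a point, where it contradicts the hypothesis.

Taking sections of a local system is right adjoint to $M$, and a computation of stalks shows that the two functors are inverse equivalences. The theorem then follows from the Yoneda lemma.

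\heading{Organization of the paper}

Section 1 states the general results that we quote and the definition of $\Loc(X)$. Section 2 contains the bisection argument and the classification of locally constant stacks. Section 3 deduces the reconstruction theorem, including its naturality.

\heading{Relations with other work}

The proof in \cite{To} uses the local model structure on simplicial presheaves, the description of its fibrant objects by hypercovers, and the theorem that a space is the homotopy colimit of any open hypercover. It also needs a homotopy invariance argument and a comparison with actions of simplicial groups. Shulman \cite{Sh} gave a version for parametrized topological spaces. Lurie \cite[Thms.~A.1.15, A.4.19]{HA} and Hoyois \cite{Hoy} developed the Galois theory of $\infty$-topoi.

The shortest earlier route known to us is that of Haine, Porta and Teyssier \cite[\S\S2--3]{HPT}. One identifies the localization at stalkwise equivalences with the $\infty$-topos of hypersheaves. One then computes its constant objects and its shape, using hyperdescent for the singular complex (\cite[A.3.2, A.3.10]{HA}, \cite{DI}). Finally one classifies its locally constant objects by descent, as in \cite[Thm.~A.1.15]{HA}. The three elementary lemmas of \S\ref{bisection} take the place of these inputs. Theorem \ref{classification} is already in \cite{HPT} in the generality stated here, and only its proof is claimed to be new.

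Several ideas are borrowed. The functor of sections, the computation of its stalks and the final use of the Yoneda lemma are To\"en's. Bisection is used as in Goursat's proof of Cauchy's theorem. Lemma \ref{threads}(2) is a non-abelian analogue of the comparison theorems of Lawson \cite{La} and Spanier \cite{Spa} for cohomology theories on closed sets, and of the theorem of Brown and Gersten \cite{BG}. Mayer--Vietoris conditions on compact sets also occur in \cite[\S7.3.4]{HTT} and, recently, in \cite{AMN}. Our threads are a sequential form of prime filters of polytopes, for which see \cite[\S3.5]{FM}. Lemma \ref{shape} is a standard argument from Grothendieck's theory of test categories.

\heading{Notation and conventions}

We fix universes $\mathbb U\in\mathbb V$ with $\mathbb N\in\mathbb U$. \textit{Small} means $\mathbb U$-small, and topological spaces are assumed small. An \textit{$\infty$-category} is a $\mathbb V$-small quasi-category, and $\Sp$ is the $\infty$-category of small spaces, called $Top$ in \cite{To}. Limits and colimits are meant in the $\infty$-categorical sense. We write $\PSh(C)=\Fun(C^\op,\Sp)$, and $h_c$ for the presheaf represented by $c$.

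A topological space is \textit{locally contractible} if it has a basis of weakly contractible open sets. Every CW complex is locally contractible \cite[Prop.~A.4]{Hat}.

\section{Preliminaries}

\subsection{General facts}

The localization $C\to C[W^{-1}]$ is characterized by the property that, for every $C'$, it identifies $\Fun(C[W^{-1}],C')$ with the full subcategory of $\Fun(C,C')$ of functors inverting $W$. We use the Yoneda lemma and the following standard results.

\begin{itemize}
\item[(F1)] In $\Sp$, filtered colimits commute with finite limits and with $\Map(K,-)$ for a finite complex $K$ \cite[5.3.3.3]{HTT}. Ordinary filtered colimits of simplicial sets, and pushouts along monomorphisms, compute colimits in $\Sp$.

\item[(F2)] For small $C$ and $C'$, a functor $\PSh(C)\to\PSh(C')$ which preserves colimits has a right adjoint \cite[5.5.2.9]{HTT}.

\item[(F3)] Let $C$ be small and let $\Sigma$ be a small set of arrows of $\PSh(C)$. The inclusion of the presheaves $A$ for which $\Map(-,A)$ inverts $\Sigma$ has a left adjoint $L$. A functor $\PSh(C)\to\Sp$ which preserves colimits and inverts $\Sigma$ inverts every unit $A\to LA$ \cite[5.5.4.15, 5.5.4.20]{HTT}.

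\item[(F4)] A functor with a fully faithful right adjoint is the localization at the arrows that it inverts \cite[5.2.7.12]{HTT}.

\item[(F5)] A functor $i:C\to C'$ of small categories induces a weak equivalence of nerves if all the comma categories $i/c'$ have contractible nerves \cite[Thm.~A]{Qu}. If $\Delta/K$ is the category of simplices of a simplicial set $K$, the last vertex map $N(\Delta/K)\to K$ is a weak equivalence \cite[Thm.~18.9.3]{Hir}.
\end{itemize}

\subsection{Endomorphisms and Segal categories}

For an object $c$ of an $\infty$-category $C$, let $\End_C(c)$ be the simplicial space whose $m$-th term is the fibre of $\Fun(\Delta^m,C)\to C^{m+1}$ over $(c,\dots,c)$. It is a Segal monoid, or $\Delta^o$-space in the terminology of \cite{To}, with underlying space $\Map(c,c)$. A Segal monoid is an \textit{$H_\infty$-space} if its monoid of components is a group. The construction $\End$ is a functor from the homotopy category of pointed $\infty$-categories to that of Segal monoids. It sends fully faithful functors to isomorphisms. The $H_\infty$-space of loops is
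$$\Omega_xX=\End_{\Sing X}(x).$$

The paper \cite{To} is written with Segal categories. The diagonal functor is a left Quillen equivalence from Segal precategories to quasi-categories \cite[\S5]{JT}. Under it, derived internal Homs become functor $\infty$-categories, and the functor $\mathbb R\Omega_*$ of \cite[\S1.2]{To} becomes $\End$. The Dwyer--Kan localization becomes $C[W^{-1}]$ (see \cite[\S1.2]{Hin}). The objects defined next are therefore those of \cite{To}.

\subsection{Locally constant stacks}\label{stacks}

Let $\SPr(X)$ be the category of presheaves of small simplicial sets on a topological space $X$. Let $W$ be the class of maps inducing weak equivalences on all stalks $F_x=\colim_{U\ni x}F(U)$.

\begin{df}[{\cite[\S2.1]{To}}]
A simplicial presheaf $F$ is locally constant if $X$ is covered by open sets $U$ such that $F|_U$ is equivalent in $\SPr(U)[W^{-1}]$ to a constant presheaf. These objects form a full subcategory $\SPr^\lc(X)$, and
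$$\Loc(X)=\SPr^\lc(X)[W^{-1}].$$
The stalk at $x$ induces a functor $\omega_x:\Loc(X)\to\Sp$, and
$$\REnd(\omega_x)=\End_{\Fun(\Loc(X),\Sp)}(\omega_x).$$
\end{df}

A continuous map $f:Y\to X$ gives the inverse image $f^*F(V)=\colim_{U\supset f(V)}F(U)$, with $(f^*F)_y=F_{f(y)}$. It induces a functor $f^*:\Loc(X)\to\Loc(Y)$, and composition with $f^*$ makes $\REnd(\omega_x)$ a covariant functor of $(X,x)$.

It is convenient to invert the objectwise weak equivalences first. This turns $\SPr(X)$ into the $\infty$-category $\PSh(X)$ of presheaves of spaces on the poset of open sets \cite[Thm.~7.9.8]{Ci}. It turns $\SPr^\lc(X)$ into a full subcategory $\PSh^\lc(X)$. Indeed, in a model category with functorial factorizations, and in any full subcategory closed under weak equivalences, the mapping spaces of the localization are computed by the same zigzags $\cdot\xleftarrow{\sim}\cdot\to\cdot\xleftarrow{\sim}\cdot$ (see \cite[\S\S6, 8]{DK}). Hence
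$$\Loc(X)\simeq\PSh^\lc(X)[W^{-1}].$$

\section{Classification of locally constant stacks}

We first describe local systems in terms of polytopes, then prove the bisection lemmas, and finally construct the monodromy. The topological space $X$ is arbitrary until Theorem \ref{classification}.

\subsection{Polytopes and local systems}

A \textit{polytope} is the convex hull in some $\mathbb R^n$ of a non-empty finite subset of $\mathbb Q^n$. \textit{Affine} maps and functions always have rational coefficients. In particular there are only countably many affine functions on $\mathbb R^n$.

\begin{df}
The category $D(X)$ has as objects the pairs $(P,p)$, where $P$ is a polytope and $p:P\to X$ is continuous. An arrow $(Q,q)\to(P,p)$ is an affine map $u:Q\to P$ with $pu=q$. A local system is a presheaf of spaces on $D(X)$ which inverts every arrow.
\end{df}

We usually omit $p$, and regard each polytope $Q\subset P$ as an object by restricting $p$. A point $x\in X$ is regarded as the object $(|\Delta^0|,x)$. Let $\Pi X=\mathrm{Ex}^\infty N(D(X)^\op)$. This Kan complex is the localization of $D(X)^\op$ at all its arrows, so the full subcategory of local systems is $\Fun(\Pi X,\Sp)$.

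\begin{lem}\label{shape}
The Kan complexes $\Pi X$ and $\Sing X$ are joined by a natural zigzag of weak equivalences which respects the vertices $x\in X$.
\end{lem}

\begin{pf}
Singular simplices are objects of $D(X)$, which gives a functor $i:\Delta/\Sing X\to D(X)$. An affine map $|\Delta^m|\to P$ is the same as a list of $m+1$ rational points of $P$. So $i/P=\Delta/K$, where $K$ is the nerve of the groupoid with exactly one arrow between any two rational points of $P$. As $K$ is contractible, (F5) gives weak equivalences
$$ND(X)\longleftarrow N(\Delta/\Sing X)\longrightarrow\Sing X.$$
Pass to opposites and apply $\mathrm{Ex}^\infty$. It remains to note that $(\Sing X)^\op\cong\Sing X$, by reversing the order of the barycentric coordinates.
\end{pf}

\subsection{Bisection}\label{bisection}

An affine function $\ell$ \textit{cuts} a polytope $P$ if it takes both a strictly positive and a strictly negative value on $P$. The three \textit{pieces} of the cut are the polytopes
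$$P^+=P\cap\{\ell\geq0\},\qquad P^-=P\cap\{\ell\leq0\},\qquad P^0=P\cap\{\ell=0\}.$$
Note that $\dim P^0<\dim P$.

\begin{df}
\begin{itemize}
\item A presheaf $A$ on $D(X)$ is excisive if, for every cut of every object $P$, the map
$$A(P)\longrightarrow A(P^+)\times_{A(P^0)}A(P^-)$$
is an equivalence.
\item A thread in an object $P$ is a sequence $\xi=(Q_0\supset Q_1\supset\cdots)$ of polytopes in $P$ such that each affine function cuts only finitely many terms. For any presheaf $A$ we put $A_\xi=\colim_iA(Q_i)$.
\end{itemize}
\end{df}

The intersection of a thread is non-empty by compactness. It is a single point $t$, because any two distinct points are strictly separated by an affine function. By compactness again, every neighbourhood of $t$ contains some $Q_i$. We call $p(t)\in X$ the \textit{limit} of the thread.

Local systems are excisive. In general, the subpresheaf $h_{P^+}\cup h_{P^-}$ of $h_P$ is the pushout of $h_{P^+}$ and $h_{P^-}$ along their intersection $h_{P^0}$. So $A$ is excisive if and only if $\Map(-,A)$ inverts all the inclusions
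\begin{equation}\label{generators}
h_{P^+}\cup h_{P^-}\subset h_P.
\end{equation}
By (F3), every presheaf $A$ has a universal map $\eta:A\to LA$ to an excisive presheaf.

\begin{lem}\label{bisect}
Let $\mathcal B$ be a set of polytopes contained in $P$, with $P\in\mathcal B$. Suppose that every cut of a member of $\mathcal B$ has a piece in $\mathcal B$. Then there is a thread whose terms all lie in $\mathcal B$.
\end{lem}

\begin{pf}
Enumerate the affine functions $\ell_1,\ell_2,\dots$ and put $Q_0=P$. If $\ell_i$ cuts $Q_{i-1}$, let $Q_i$ be a piece lying in $\mathcal B$. Otherwise let $Q_i=Q_{i-1}$. Then $\ell_i$ does not cut $Q_j$ for $j\geq i$.
\end{pf}

\begin{lem}\label{threads}
\begin{enumerate}
\item For every presheaf $A$ and every thread $\xi$, the map $A_\xi\to(LA)_\xi$ is an equivalence.
\item Let $A\to A'$ be a map of excisive presheaves. If $A_\xi\to A'_\xi$ is an equivalence for every thread $\xi$, then $A\to A'$ is an equivalence.
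\end{enumerate}
\end{lem}

\begin{pf}
(1) The functor $A\mapsto A_\xi$ preserves colimits. By (F3) it suffices to show that it sends each inclusion (\ref{generators}) to a bijection of sets. Injectivity is clear. An element of $(h_P)_\xi$ is represented by an arrow $u:Q_i\to P$. For large $j$ the affine function $\ell\circ u$ does not cut $Q_j$, so $u(Q_j)$ lies in $P^+$ or in $P^-$. This is surjectivity.

(2) We show that $A(P)\to A'(P)$ is an equivalence by induction on $\dim P$. Fix a point $a'\in A'(P)$. For a polytope $Q\subset P$, let $H(Q)$ be the fibre of $A(Q)\to A'(Q)$ over the restriction of $a'$. For any cut of $Q$, the space $H(Q^0)$ is contractible by induction. (If $\dim P=0$ there are no cuts.) Since $A$ and $A'$ are excisive, we get
\begin{equation}\label{product}
H(Q)\simeq H(Q^+)\times H(Q^-).
\end{equation}

Call a map \textit{null} if it factors through a point up to homotopy. Suppose that $H(P)$ is not contractible. Then some map $\alpha:S^k\to H(P)$ is not null, where $k\geq-1$ and $S^{-1}=\emptyset$. Let $\mathcal B$ be the set of those $Q$ for which the composite $S^k\to H(P)\to H(Q)$ is not null. By (\ref{product}), Lemma \ref{bisect} applies and gives a thread $\xi=(Q_i)$ in $\mathcal B$.

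By (F1), $\colim_iH(Q_i)$ is a fibre of $A_\xi\to A'_\xi$, so it is contractible. By (F1) again, $\alpha$ becomes null in some $H(Q_i)$. This contradicts $Q_i\in\mathcal B$.
\end{pf}

\begin{lem}\label{local}
Let $A$ be excisive. If $X$ is covered by open sets $U$ such that $A|_{D(U)}$ is a local system, then $A$ is a local system.
\end{lem}

\begin{pf}
Call an object $P$ \textit{good} if $A(P)\to A(\{t\})$ is an equivalence for every rational point $t\in P$. If $Q$ and $P$ are good, then $A$ inverts every arrow $Q\to P$, as one sees by restricting to a rational point of $Q$. So it suffices to show that every object is good.

Suppose that the three pieces of a cut of $P$ are good. Then the maps $A(P^\pm)\to A(P^0)$ are equivalences, and hence so are their base changes $A(P)\to A(P^\mp)$. As $P=P^+\cup P^-$, it follows that $P$ is good.

If some object were not good, Lemma \ref{bisect} would therefore give a thread with no good term. But the limit of this thread lies in one of the sets $U$. Some term then belongs to $D(U)$, and that term is good.
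\end{pf}

\subsection{The monodromy equivalence}

For $F\in\SPr(X)$, define a simplicial presheaf $\gamma F$ on $D(X)$ by
$$\gamma F(P,p)=\colim_{U\supset p(P)}F(U),$$
where $U$ runs over open sets. The colimit is filtered, so this induces a functor $\gamma:\PSh(X)\to\PSh(D(X))$ given by the same formula. The formula shows that
\begin{equation}\label{gamma}
\gamma F(x)=F_x,\qquad(\gamma F)_\xi=F_x\ \text{ if $\xi$ has limit $x$},\qquad\gamma f^*F=f^*\gamma F.
\end{equation}
The second identity holds because an open set contains $x$ exactly when it contains some $p(Q_i)$. In the third, $f:Y\to X$ is continuous, and $f^*$ on the right is restriction along $D(Y)\to D(X)$.

\begin{df}
The monodromy of $F\in\PSh(X)$ is the excisive presheaf $MF=L\gamma F$.
\end{df}

\begin{prop}\label{monodromy}
\begin{enumerate}
\item For $x\in X$, the map $\eta_x:F_x\to MF(x)$ is an equivalence.
\item The functor $M$ inverts a map if and only if it is a stalkwise equivalence.
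\item For $f:Y\to X$, there is a natural equivalence $\theta:Mf^*F\to f^*MF$ with $\theta\circ\eta\simeq f^*\eta$.
\item If $F$ is locally constant, then $MF$ is a local system.
\end{enumerate}
\end{prop}

\begin{pf}
(1) Apply Lemma \ref{threads}(1) to the constant thread in the object $x$.

(2) If $\xi$ has limit $x$, then $(MF)_\xi\simeq F_x$ naturally in $F$, by Lemma \ref{threads}(1) and (\ref{gamma}). So $M$ inverts stalkwise equivalences by Lemma \ref{threads}(2). The converse follows from part (1).

(3) The functor $D(Y)\to D(X)$ preserves cuts and threads. Hence $f^*MF$ is excisive, and the map
$$f^*\eta:\gamma f^*F=f^*\gamma F\longrightarrow f^*MF$$
factors naturally as $\theta\circ\eta$. By Lemma \ref{threads}(1), both $\eta$ and $f^*\eta$ are equivalences on all threads of $D(Y)$. So the same holds for $\theta$, and Lemma \ref{threads}(2) applies.

(4) If $K$ is a constant presheaf, then $\gamma K$ is constant and thus excisive. So $MK\simeq\gamma K$ is constant. If $F|_U$ is equivalent to $K$ in $\SPr(U)[W^{-1}]$, then parts (3) and (2) give
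$$MF|_{D(U)}\simeq M(F|_U)\simeq MK.$$
Such sets $U$ cover $X$, and Lemma \ref{local} applies.
\end{pf}

\begin{thm}\label{classification}
If $X$ is locally contractible, then $M$ induces an equivalence
$$\Loc(X)\simeq\Fun(\Pi X,\Sp).$$
\end{thm}

\begin{pf}
The functor $\gamma$ preserves colimits, since these are computed objectwise. By (F2) it has a right adjoint $\Gamma$. The presheaf $\gamma h_U$ is a point on $D(U)$ and is empty elsewhere, so
$$\Gamma E(U)=\Map(\gamma h_U,E)=\lim_{P\in D(U)^\op}E(P).$$
At a point $y\in X$, the counit $\epsilon:\gamma\Gamma E\to E$ is the map $\epsilon_y:(\Gamma E)_y\to E(y)$ given by the projections of these limits.

Let $E$ be a local system and let $U$ be a weakly contractible open set. By Lemma \ref{shape}, $\Pi U$ is contractible. So $E|_{D(U)}$ is constant, and the projection $\Gamma E(U)\to E(y)$ is an equivalence for all $y\in U$. Such sets $U$ are cofinal among the neighbourhoods of any point $y$, so $\epsilon_y$ is an equivalence. Consequently $\Gamma E(U)\to(\Gamma E)_y$ is an equivalence for all $y\in U$. In other words, the constant presheaf with value $\Gamma E(U)$ maps to $\Gamma E|_U$ by a stalkwise equivalence. Thus $\Gamma E$ is locally constant.

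With Proposition \ref{monodromy}(4), this shows that $M$ and $\Gamma$ restrict to an adjunction
$$M:\PSh^\lc(X)\rightleftarrows\Fun(\Pi X,\Sp):\Gamma.$$
Its counit $c:M\Gamma E\to E$ satisfies $c\circ\eta\simeq\epsilon$, so it is an equivalence at each point $y$ by Proposition \ref{monodromy}(1). It is a map of local systems, and every object of $D(X)$ receives an arrow from a point. Hence $c$ is an equivalence, and $\Gamma$ is fully faithful.

By (F4) and Proposition \ref{monodromy}(2), $M$ is the localization of $\PSh^\lc(X)$ at the stalkwise equivalences. By \S\ref{stacks}, this localization is $\Loc(X)$.
\end{pf}

\section{The reconstruction theorem}

\begin{thm}\label{main}
Let $(X,x)$ be a pointed locally contractible space, for instance a pointed CW complex. In the homotopy category of Segal monoids there is an isomorphism
$$\Omega_xX\simeq\REnd(\omega_x),$$
natural with respect to all pointed continuous maps.
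\end{thm}

\begin{pf}
Consider the composite
$$\mu_X:\Pi X\longrightarrow\Fun(\Pi X,\Sp)^\op\longrightarrow\Fun(\Fun(\Pi X,\Sp),\Sp)\xrightarrow{-\circ M}\Fun(\Loc(X),\Sp).$$
The first two functors are Yoneda embeddings, and the third is an equivalence by Theorem \ref{classification}. So $\mu_X$ is fully faithful. By the Yoneda lemma it is given by $\mu_X(a)(F)=MF(a)$. The equivalence $\eta_x:\omega_x\simeq\mu_X(x)$ of Proposition \ref{monodromy}(1) makes it a pointed functor. Applying $\End$ to the zigzag of Lemma \ref{shape} and to $\mu_X$, we obtain
$$\Omega_xX=\End_{\Sing X}(x)\simeq\End_{\Pi X}(x)\simeq\REnd(\omega_x).$$

The first isomorphism is natural by Lemma \ref{shape}. For the second, let $f:(Y,y)\to(X,x)$ be a pointed map of locally contractible spaces. The equivalence $\theta$ of Proposition \ref{monodromy}(3) makes the square
$$\xymatrix{
\Pi Y\ar[r]^-{\mu_Y}\ar[d]_-{\Pi f}&\Fun(\Loc(Y),\Sp)\ar[d]^-{-\circ f^*}\\
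\Pi X\ar[r]_-{\mu_X}&\Fun(\Loc(X),\Sp)}$$
commute. Evaluating $\theta\circ\eta\simeq f^*\eta$ at $y$ identifies the composite
$$F_x=(f^*F)_y\xrightarrow{\eta_y}(Mf^*F)(y)\xrightarrow{\theta_y}MF(x)$$
with $\eta_x$, naturally in $F$. So the square commutes as a square of pointed $\infty$-categories, and we apply $\End$ to it.
\end{pf}

Let $B$ denote the classifying space of a Segal monoid, that is, the realization of its diagonal.

\begin{cor}\label{deloop}
For every pointed CW complex $(X,x)$, the Segal monoid $\REnd(\omega_x)$ is an $H_\infty$-space, and there are natural isomorphisms
$$\pi_m(X,x)\simeq\pi_{m-1}(\REnd(\omega_x),\mathrm{Id})\qquad(m\geq1).$$
The construction $(X,x)\mapsto B\REnd(\omega_x)$ induces a functor from the homotopy category of pointed path-connected spaces in $\mathbb U$ to the corresponding category in $\mathbb V$. This functor is isomorphic to the inclusion.
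\end{cor}

\begin{pf}
The first two assertions hold for $\Omega_xX$, so they follow from Theorem \ref{main}. By naturality, the functor $(X,x)\mapsto\REnd(\omega_x)$ inverts weak equivalences of pointed CW complexes. This functor and the isomorphism of Theorem \ref{main} therefore pass to the homotopy category, where, as in \cite{To}, an arbitrary space is replaced by a CW approximation. Finally, the natural map $B\Omega_xX\to X$ is a weak equivalence for path-connected $X$, by Segal's delooping theorem \cite[\S1]{Se}.
\end{pf}

\section{Conclusions}

Local contractibility was used only once, to compute the stalks of $\Gamma E$. The monodromy functor $\Loc(X)\to\Fun(\Pi X,\Sp)$ exists for every topological space.

The hyperdescent theorem on which the proofs of \cite{To} and \cite{HPT} rest was not used, and it can now be read off from Proposition \ref{monodromy}(2). Constant presheaves are excisive, so the functor $\colim:\PSh(D(X))\to\Sp$ inverts the units $A\to LA$. Hence $F\mapsto\colim\gamma F$ inverts stalkwise equivalences. This functor preserves colimits, and it sends $h_U$ to $\Pi U\simeq\Sing U$. An open hypercover $U_\bullet$ of $X$ defines a simplicial presheaf with contractible stalks, and we conclude that
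$$\colim_{[n]\in\Delta^\op}\Sing U_n\simeq\Sing X.$$
This is the theorem of Dugger and Isaksen \cite{DI}.

\begin{thebibliography}{AMN}

\bibitem[AMN]{AMN} G. Arnone, D. Mukherjee, T. Nikolaus, \textit{Bredon sheaf cohomology}, arXiv:2604.08066.

\bibitem[BG]{BG} K. S. Brown, S. M. Gersten, \textit{Algebraic $K$-theory as generalized sheaf cohomology}, Lecture Notes in Math. 341, Springer, 1973, 266--292.

\bibitem[Ci]{Ci} D.-C. Cisinski, \textit{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[DI]{DI} D. Dugger, D. Isaksen, \textit{Topological hypercovers and $\mathbb A^1$-realizations}, Math. Z. 246 (2004), 667--689.

\bibitem[DK]{DK} W. G. Dwyer, D. M. Kan, \textit{Calculating simplicial localizations}, J. Pure Appl. Algebra 18 (1980), 17--35.

\bibitem[FM]{FM} N. Friedenberg, K. Mincheva, \textit{Geometric interpretation of valuated term (pre)orders}, arXiv:2306.05538.

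\bibitem[HPT]{HPT} P. J. Haine, M. Porta, J.-B. Teyssier, \textit{The homotopy-invariance of constructible sheaves}, Homology Homotopy Appl. 25 (2023); arXiv:2010.06473.

\bibitem[Hat]{Hat} A. Hatcher, \textit{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Hin]{Hin} V. Hinich, \textit{Dwyer--Kan localization revisited}, Homology Homotopy Appl. 18 (2016), 27--48.

\bibitem[Hir]{Hir} P. S. Hirschhorn, \textit{Model categories and their localizations}, Amer. Math. Soc., 2003.

\bibitem[Hoy]{Hoy} M. Hoyois, \textit{Higher Galois theory}, J. Pure Appl. Algebra 222 (2018); arXiv:1506.07155.

\bibitem[JT]{JT} A. Joyal, M. Tierney, \textit{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007); arXiv:math/0607820.

\bibitem[La]{La} J. D. Lawson, \textit{Comparison of taut cohomologies}, Aequationes Math. 9 (1973), 201--209.

\bibitem[HTT]{HTT} J. Lurie, \textit{Higher topos theory}, Princeton University Press, 2009.

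\bibitem[HA]{HA} J. Lurie, \textit{Higher algebra}, version of September 2017.

\bibitem[Qu]{Qu} D. Quillen, \textit{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Se]{Se} G. Segal, \textit{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[Sh]{Sh} M. Shulman, \textit{Parametrized spaces model locally constant homotopy sheaves}, Topology Appl. 155 (2008); arXiv:0706.2874.

\bibitem[Sp]{Spa} E. Spanier, \textit{Cohomology theories on spaces}, Trans. Amer. Math. Soc. 301 (1987), 149--161.

\bibitem[To]{To} B. To\"en, \textit{Vers une interpr\'etation galoisienne de la th\'eorie de l'homotopie}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 43 (2002); arXiv:math/0007157.

\end{thebibliography}

\end{document}
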